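\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\set}{\mathsf{set}}
\newcommand{\vect}{\mathsf{vec}}

\begin{document}

\title[Hopf modules in duoidal categories]{On the fundamental theorem of Hopf
modules in duoidal categories}
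\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bimonoid in a duoidal category with split idempotents, the Fundamental
Theorem of Hopf Modules is known to be equivalent to the Galois property if a
canonical functor $H$ is separable. We prove this equivalence whenever $H$ is a
comonadic Maschke functor, and for every comonadic $H$ if the second monoidal
product is cartesian. In general, comonadicity alone does not suffice. On a
class of linear functors $H$, being comonadic and Maschke is shown to be
necessary as well as sufficient.
\end{abstract}
\maketitle

\section*{Introduction}

Hopf algebras over a field are singled out among bialgebras by the bijectivity
of the Galois map, and also by the validity of the Fundamental Theorem of Hopf
Modules. B\"ohm, Chen and Zhang \cite{BCZ} formulated both properties for a
bimonoid $A$ in a duoidal category $(\cM,\circ,I,\bullet,J)$ in the sense of
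Aguiar and Mahajan \cite{AM}:
\begin{itemize}
\item[(G)] The Galois morphism $\beta_Q:(Q\bullet I)\circ A\to Q\bullet A$ is
invertible for every right $A$-module $Q$.
\item[(F)] The functor $K=(-)\circ A$, from the category $\cM^I$ of
$I$-comodules to the category $\cM^A_A$ of Hopf modules, is an equivalence.
\end{itemize}
It is always true that (F) implies (G). The converse has been obtained from
assumptions on the functor
$$
H=(-)\circ J:\cM^I\to\cM_J
$$
to the category of $J$-modules, which does not depend on $A$.

Suppose that idempotents split in $\cM$. The main result of \cite{BCZ}, its
Theorem 3.11, says that (G) implies (F) if $H$ is fully faithful. Mesablishvili
and Wisbauer \cite{MW} showed that it is enough for $H$ to be separable; that
is, for the unit $\nu$ of the adjunction $H\dashv G$ to have a \emph{natural}
retraction. This is the weakest assumption on $H$ that we know of in the
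literature, and it is used also for weak bimonoids in \cite{CB}. Other versions
of the theorem put conditions on $A$ itself \cite{AC}, or deal with the duoidal
categories of naturally Frobenius map-monoidales \cite{BL}.

If $H$ is only comonadic, then (G) still implies that $K$ is fully faithful
\cite[Theorem 3.9]{BCZ}. So one may ask if comonadicity of $H$ is enough for
(F) and, if not, what is missing. We give the following answers.
\begin{itemize}
\item[(1)] If $H$ is comonadic and each single morphism $\nu_Z$ has a
retraction --- that is, $H$ is a \emph{Maschke functor} \cite{CM} --- then (G)
implies (F). This assumption is strictly weaker than separability.
\item[(2)] If $H$ is comonadic and $\bullet$ is the categorical product, then
(G) implies (F) with no splitting condition on $\nu$.
\item[(3)] Comonadicity of $H$ does not suffice in general. It may happen that
(F) fails although $(-)\circ A$ is a right Hopf monad and $H$ is an exact
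faithful functor between categories of finite dimensional modules.
\item[(4)] The assumption in (1) is sharp in the following sense. Let $H_0$ be
any linear left adjoint functor from a Hom-finite category to finite
dimensional vector spaces. Then (G) implies (F) in all duoidal categories with
split idempotents and $H\simeq H_0\times H_0$ if and only if $H_0$ is comonadic
and Maschke.
\end{itemize}

Section \ref{sec:prelims} fixes the notation. In Section \ref{sec:factors} we
study left adjoint functors through which a comonadic functor $H$ factorizes.
Under mild completeness assumptions, all of them turn out to be comonadic
exactly when $H$ is Maschke. In Section \ref{sec:fthm} we determine, for any
comonadic $H$, what has to be added to (G) to obtain (F), and we prove (1) and
(2). In Section \ref{sec:examples} we apply (2) to slice categories. Then we
associate to a linear adjunction a duoidal category with a bimonoid obeying
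(G), and derive (3) and (4).

\section{Preliminaries}\label{sec:prelims}

Categories are locally small, and the composite of morphisms $f$ and $g$ is
written $g.f$. Two functors are called \emph{equivalent}, in symbols $\simeq$,
if they become isomorphic after composing with equivalences of their domains
and codomains.

\subsection{Comonadic functors and Maschke functors}\label{sec:beck}

Let $L:\cC\to\cD$ have a right adjoint $R$, with unit $\eta^L$ and counit
$\epsilon^L$. We write $\cD^{LR}$ for the category of comodules over the
comonad $LR$, and
$$
K_L:\cC\to\cD^{LR},\qquad Z\mapsto(LZ,L\eta^L_Z)
$$
for the comparison functor. Note that $K_LRQ$ is the cofree comodule on $Q$.
The functor $L$ is \emph{comonadic} if $K_L$ is an equivalence. A parallel pair
in $\cC$ is \emph{$L$-split} if its image under $L$ has a split equalizer. We
use the following standard facts, see \cite[Section 3.3]{BW} for their duals.
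\begin{itemize}
\item[(B1)] (Beck's theorem.) $L$ is comonadic if and only if it reflects
isomorphisms and every $L$-split pair has an equalizer which is preserved by
$L$. In this case each $\eta^L_Z$ is a regular monomorphism.
\item[(B2)] For a comodule $(X,\rho)$, consider the pair
\begin{equation}\label{eq:pair}
R\rho,\ \eta^L_{RX}:RX\rightrightarrows RLRX.
\end{equation}
Its image under $L$ has the split equalizer $\rho:X\to LRX$. If
\eqref{eq:pair} has an equalizer $\iota_X:NX\to RX$ for every comodule, then
$N$ is a right adjoint of $K_L$. The counit $\epsilon_X:K_LNX\to X$ is
determined by $\rho.\epsilon_X=L\iota_X$.
\end{itemize}

\begin{definition}
A functor $H$, with right adjoint $G$ and unit $\nu$, is a \emph{Maschke
functor} if each $\nu_Z:Z\to GHZ$ is a split monomorphism. It is
\emph{separable} if the retractions can be chosen to be natural in $Z$.
\end{definition}

For left adjoint functors these conditions are equivalent to the original
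definitions, see \cite{CM}. A separable left adjoint functor on a category with
split idempotents is comonadic \cite[Proposition 3.16]{Mes}.

A monomorphism $m$ is \emph{extremal} if in any factorization $m=f.e$ with $e$
an epimorphism, $e$ is invertible. Regular monomorphisms, and in particular
split ones, are extremal.

\subsection{Hopf modules in a duoidal category}\label{sec:duo}

A \emph{duoidal category} \cite[Definition 6.1]{AM} is a category $\cM$ with
monoidal structures $(\circ,I)$ and $(\bullet,J)$, a natural transformation
$$
\zeta:(M\bullet N)\circ(M'\bullet N')\to(M\circ M')\bullet(N\circ N'),
$$
and morphisms $I\to I\bullet I$, $J\circ J\to J$ and $I\to J$, subject to
coherence axioms. These make $I$ a $\bullet$-comonoid and $J$ a $\circ$-monoid.
A \emph{bimonoid} $A$ is a $\circ$-monoid and a $\bullet$-comonoid whose
comultiplication $\Delta$ and counit $\varepsilon$ are monoid morphisms. All
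modules and comodules are right ones. The category $\cM_A$ of $A$-modules is
monoidal via $(\bullet,J)$, and $A$ is a comonoid in it. Its comodules in
$\cM_A$ are the \emph{Hopf modules}; they constitute the category $\cM^A_A$.

Any monoidal category with finite products is duoidal with $\bullet$ the
product. Dually, any monoidal category with finite coproducts is duoidal with
$\circ$ the coproduct \cite[Example 6.19]{AM}. In these cases we say that
$\bullet$ is \emph{cartesian}, respectively, that $\circ$ is
\emph{cocartesian}.

There are adjunctions
\begin{equation}\label{eq:adj}
\begin{aligned}
L=(-)\circ A&:\cM^I\to\cM_A,&\qquad L&\dashv R=(-)\bullet I,\\
H=(-)\circ J&:\cM^I\to\cM_J,&\qquad H&\dashv G=(-)\bullet I.
\end{aligned}
\end{equation}
We call $H$ the \emph{canonical functor} of $\cM$, and denote the unit of
$H\dashv G$ by $\nu$. If $V:\cM_J\to\cM_A$ is the restriction of scalars along
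$\varepsilon:A\to J$, then $G=RV$.

For an $A$-module $(Q,\gamma)$ and an object $M$, put
$$
\beta_{Q,M}=(\gamma\bullet(M\circ A)).\zeta.((Q\bullet M)\circ\Delta):
(Q\bullet M)\circ A\to Q\bullet(M\circ A).
$$
If all of these morphisms are invertible, $(-)\circ A$ is a \emph{right Hopf
monad} \cite{BLV}. The \emph{Galois morphism} is $\beta_Q=\beta_{Q,I}$. The
following facts can be found in \cite[Sections 1.1, 2.2 and 3.1]{BCZ}.

The transformation $\beta$ is a morphism of comonads $LR\to(-)\bullet A$ on
$\cM_A$. Composing $K_L$ with the induced functor we get $K:\cM^I\to\cM^A_A$.
This is an equivalence if and only if $\beta$ is invertible and $L$ is
comonadic \cite[Theorem 4.4]{Mes}. Whenever $\beta$ is invertible, we use it to
identify $\cM^A_A$ with $(\cM_A)^{LR}$, and $K$ with $K_L$. Finally, $I\to A$
is an \emph{$A$-Galois extension} in the sense of \cite[Definition 2.9]{BCZ} if
and only if $\beta$ is invertible and $K$ has a right adjoint, the functor of
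coinvariants.

\section{Factors of a comonadic functor}\label{sec:factors}

\subsection{The right adjoint of the comparison functor}\label{sec:setting}

In this subsection and the next one, $L:\cC\to\cD$ is any functor with a right
adjoint $R$. Further, $\cE$ is a category with split idempotents, and
$V:\cE\to\cD$ is a functor such that $G=RV$ has a left adjoint $H$, with unit
$\nu$.

Let $\cD_0$ be the full subcategory of $\cD$ on the retracts of the objects
$LZ$. We have $\cD(LZ,V-)\cong\cE(HZ,-)$. Since idempotents split in $\cE$, a
retract of a representable functor is representable. So there is a functor
$P:\cD_0\to\cE$ with natural isomorphisms
\begin{equation}\label{eq:P}
\cE(PQ,E)\cong\cD(Q,VE)\qquad\text{and}\qquad PL\cong H.
\end{equation}
Any $LR$-comodule $X$ is a retract of $LRX$ in $\cD$, so it lies in $\cD_0$.
Thus $P$ can be applied to the morphism underlying any morphism of comodules.

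For the adjunctions \eqref{eq:adj}, $P$ is the extension of scalars along
$\varepsilon$, whose use in this context is due to \cite{MW}. In that case the
existence of $N$ and part (2) below are \cite[Corollary 3.7 and Theorem
3.9]{BCZ}.

\begin{proposition}\label{prop:N}
If $H$ is comonadic, then the following assertions hold.
\begin{itemize}
\item[(1)] $K_L$ has a right adjoint $N$, and $P\epsilon_X$ is invertible for
every comodule $X$.
\item[(2)] $K_L$ is fully faithful.
\item[(3)] For a morphism $f$ of comodules, $Nf$ is invertible if and only if
$Pf$ is.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The split equalizer in (B2) lies in $\cD_0$. Applying $P$, we see that the
image of \eqref{eq:pair} under $PL\cong H$ has the split equalizer $P\rho$. By
(B1), the pair \eqref{eq:pair} has an equalizer $\iota_X$, which is preserved
by $H$. So $N$ exists, and both $P\rho$ and $PL\iota_X=P\rho.P\epsilon_X$ are
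equalizers of the same pair. Hence $P\epsilon_X$ is invertible.

(2) Let $u$ be the unit of $K_L\dashv N$. Apply $P$ to the identity
$\epsilon_{K_LZ}.K_Lu_Z=1$. By (1), $Hu_Z$ is invertible, and then so is $u_Z$.

(3) By (1) and the naturality of $\epsilon$, $Pf$ is invertible if and only if
$HNf$ is; and $H$ reflects isomorphisms.
\end{proof}

\subsection{A criterion of comonadicity}

\begin{theorem}\label{thm:criterion}
In the setting of Section \ref{sec:setting}, let $H$ be comonadic. The
following assertions are equivalent.
\begin{itemize}
\item[(i)] $L$ is comonadic.
\item[(ii)] $K_L\nu_Z$ is an extremal monomorphism in $\cD^{LR}$, for every
object $Z$ of $\cC$.
\end{itemize}
In particular, if $H$ is comonadic and Maschke, then $L$ is comonadic.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By (B1), $\nu_Z$ is a regular monomorphism. So is its
image under the equivalence $K_L$.

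$(ii)\Rightarrow(i)$. By Proposition \ref{prop:N}, it remains to prove that
each $\epsilon_X$ is invertible. For an object $E$ of $\cE$, the comodule
$K_LGE=K_LRVE$ is cofree on $VE$. Thus by \eqref{eq:P},
$$
\cD^{LR}(X,K_LGE)\cong\cD(X,VE)\cong\cE(PX,E),
$$
naturally in $X$. Since $P\epsilon_X$ is invertible, the map
\begin{equation}\label{eq:bij}
(-).\epsilon_X:\cD^{LR}(X,K_LGE)\to\cD^{LR}(K_LNX,K_LGE)
\end{equation}
is bijective.

Let $f,g:X\to Y$ be comodule morphisms with $f.\epsilon_X=g.\epsilon_X$, and
let $\rho$ be the coaction on $Y$. By (ii),
$$
m=K_L\nu_{RY}.\rho:Y\to K_LGHRY
$$
is a monomorphism of comodules. Injectivity of \eqref{eq:bij} for $E=HRY$ gives
$m.f=m.g$, so $f=g$. This shows that $\epsilon_X$ is an epimorphism in
$\cD^{LR}$.

By surjectivity of \eqref{eq:bij} for $E=HNX$, the extremal monomorphism
$K_L\nu_{NX}$ factorizes through the epimorphism $\epsilon_X$. Therefore
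$\epsilon_X$ is invertible.

The last claim follows because $K_L$ preserves split monomorphisms.
\end{proof}

\subsection{The role of the Maschke property}

Comonadicity of a composite $PL$ of left adjoints is known to pass to $L$ if
$P$ is comonadic too, see e.g.\ \cite[Appendix A]{FCS}. We now show that the
Maschke property is exactly what is needed to allow an arbitrary $P$.

\begin{lemma}\label{lem:test}
Let $\cC$ be a category with pushouts and let $H:\cC\to\cE$ be comonadic, with
unit $\nu$. Let $\cS$ be a category in which every morphism is an epimorphism
followed by a split monomorphism, and let $\Phi:\cC\to\cS$ preserve pushouts.
If $(H,\Phi):\cC\to\cE\times\cS$ is comonadic, then each $\Phi\nu_Z$ is a
monomorphism.
\end{lemma}

\begin{proof}
The cokernel pair $(f,g)$ of a monomorphism $m$ with a retraction $r$ has the
split equalizer $m$. Indeed, the pushout property gives $t$ with $t.f=1$ and
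$t.g=m.r$. For an epimorphism $e$, the cokernel pairs of $m.e$ and $m$
coincide. So every cokernel pair in $\cS$ has a split equalizer.

Being a regular monomorphism, $\nu_Z$ is the equalizer of its cokernel pair.
Both $H$ and $\Phi$ preserve this cokernel pair, and $H\nu_Z$ is a split
monomorphism by a triangle identity. Hence the pair is $(H,\Phi)$-split. By
(B1), $(H,\Phi)$ preserves its equalizer, so $\Phi\nu_Z$ is a monomorphism.
\end{proof}

\begin{theorem}\label{thm:hereditary}
Let $\cC$ be a category with pushouts and small products, and let $\cE$ have
split idempotents. For a left adjoint functor $H:\cC\to\cE$, the following
assertions are equivalent.
\begin{itemize}
\item[(i)] $H$ is comonadic and Maschke.
\item[(ii)] Whenever $H\cong PL$ for left adjoint functors $L$ and $P$, the
functor $L$ is comonadic.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Apply Theorem \ref{thm:criterion}, with $V$ the right
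adjoint of $P$.

$(ii)\Rightarrow(i)$. Taking $P$ to be the identity, we see that $H$ is
comonadic. For an object $W$ of $\cC$, put
$\Phi=\cC(-,W):\cC\to\set^{\mathrm{op}}$. It preserves pushouts, and
$(H,\Phi)$ has the right adjoint $(E,S)\mapsto GE\times W^S$. The projection
$\cE\times\set^{\mathrm{op}}\to\cE$ has the right adjoint
$E\mapsto(E,\emptyset)$. So $(H,\Phi)$ is comonadic by (ii). Every map of sets
is a split surjection followed by an injection, so Lemma \ref{lem:test}
applies. It says that $(-).\nu_W:\cC(GHW,W)\to\cC(W,W)$ is surjective. A
preimage of the identity is a retraction of $\nu_W$.
\end{proof}

\section{The fundamental theorem of Hopf modules}\label{sec:fthm}

\subsection{Comonadic canonical functors}

If idempotents split in a duoidal category $\cM$, then they split in $\cM_J$.
So for any bimonoid $A$, the adjunctions \eqref{eq:adj} fit the setting of
Section \ref{sec:setting}. As in \cite[Lemma 3.10]{BCZ}, any $I$-comodule $Z$
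determines a morphism of Hopf modules
$$
\vartheta_Z=\beta_{Z\circ J}.(\nu_Z\circ A):Z\circ A\to(Z\circ J)\bullet A.
$$
The argument in \cite{BCZ} relies on the invertibility of $\vartheta$. The
precise requirement is as follows.

\begin{theorem}\label{thm:exact}
Let $\cM$ be a duoidal category with split idempotents whose canonical functor
is comonadic. For a bimonoid $A$ in $\cM$, the following assertions are
equivalent.
\begin{itemize}
\item[(i)] $K:\cM^I\to\cM^A_A$ is an equivalence.
\item[(ii)] $\beta$ is invertible and each $\vartheta_Z$ is an extremal
monomorphism in $\cM^A_A$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $\beta$ is invertible. So $K$ is identified with $K_L$, and
$\vartheta_Z$ with $K_L\nu_Z$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

Our main result needs assumptions on $\cM$ only.

\begin{theorem}\label{thm:main}
Let $\cM$ be a duoidal category with split idempotents whose canonical functor
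$H:\cM^I\to\cM_J$ is comonadic. Assume that
\begin{itemize}
\item[(a)] $H$ is a Maschke functor, or
\item[(b)] $\bullet$ is cartesian.
\end{itemize}
Then the following assertions are equivalent, for every bimonoid $A$ in $\cM$.
\begin{itemize}
\item[(i)] $I\to A$ is an $A$-Galois extension.
\item[(ii)] The Galois morphism $\beta$ is invertible.
\item[(iii)] $K:\cM^I\to\cM^A_A$ is an equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ hold in any duoidal
category, see Section \ref{sec:duo}.

$(ii)\Rightarrow(iii)$ in case (a). The functor $L$ is comonadic by Theorem
\ref{thm:criterion}, so $K$ is an equivalence.

$(ii)\Rightarrow(iii)$ in case (b). By Proposition \ref{prop:N}, $K$ is fully
faithful and has a right adjoint $N$. We fix a Hopf module $X$ and show that
$\epsilon_X$ is invertible. The point is that $X\times A$ is a Hopf module in
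two ways, which cannot be distinguished by the functor $P$.

The forgetful functor $\cM_A\to\cM$ is strict monoidal and creates products, so
$\bullet$ is the product also in $\cM_A$. Therefore $\cM^A_A$ is the slice
category $\cM_A/A$. The cofree Hopf module on $Q$ is
$Q\bullet A=(Q\times A,\mathsf{pr}_2)$. Let $D$ be the Hopf module
$(A\times A,\mathsf{pr}_1)$. For any Hopf module $(Y,p:Y\to A)$, its product
with $D$ in $\cM_A/A$ exists and is given by
$$
Y\times_AD=(Y\times A,\ p.\mathsf{pr}_1).
$$
Thus the morphisms of Hopf modules $\epsilon_X\times_AD$ and
$\epsilon_X\bullet A$ have the same underlying module morphism
$\epsilon_X\times A$.

By parts (1) and (3) of Proposition \ref{prop:N}, $N\epsilon_X$ is invertible.
The right adjoint $N$ preserves products, so $N(\epsilon_X\times_AD)$ is
invertible. By part (3), $P(\epsilon_X\times A)$ is invertible. By part (3)
again, so is $N(\epsilon_X\bullet A)$.

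Any cofree Hopf module $Q\bullet A\cong KRQ$ is in the essential image of the
fully faithful functor $K$, so the counit $\epsilon$ is invertible at it. Hence
$\epsilon_X\bullet A$ is isomorphic to $KN(\epsilon_X\bullet A)$ and so it is
invertible. Finally, the coactions and the counit of $A$ exhibit $\epsilon_X$
as a retract of $\epsilon_X\bullet A$ in the category of arrows of $\cM_A$.
Thus $\epsilon_X$ is invertible.
\end{proof}

\begin{remark}
When idempotents split, a separable canonical functor is comonadic and Maschke.
So case (a) contains \cite[Theorem 3.11]{BCZ} and its generalization in
\cite{MW}. Examples \ref{ex:monads} and \ref{ex:algebras} show that (b) and
(a), respectively, apply to duoidal categories in which $H$ is not separable.

For a given $A$, in place of (a) it is enough that each $\nu_Z\circ A$ be an
extremal monomorphism in $\cM_A$. This follows from Theorem \ref{thm:exact},
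since the forgetful functor $\cM^A_A\to\cM_A$ is faithful, preserves
epimorphisms and reflects isomorphisms. If $\cM_A$ is abelian, this only asks
that $\nu_Z\circ A$ be a monomorphism.
\end{remark}

\subsection{The dual situation}

Passing to the opposite category interchanges $\circ$ with $\bullet$, and $H$
with $G$. The Galois morphism is replaced by
$$
\varsigma_Q=((Q\circ J)\bullet\mu).\zeta.(\rho\circ A):
Q\circ A\to(Q\circ J)\bullet A.
$$
Here $(Q,\rho)$ is an $A$-comodule, $\mu$ is the multiplication of $A$, and the
second factor $A$ in the domain of $\zeta$ is read as $J\bullet A$. Theorem
\ref{thm:main} turns into the following extension of \cite[Theorem 3.14]{BCZ}.

\begin{theorem}
Let $\cM$ be a duoidal category with split idempotents in which
$G:\cM_J\to\cM^I$ is monadic. Assume that each component of the counit of
$H\dashv G$ is a split epimorphism, or that $\circ$ is cocartesian. Then the
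following assertions are equivalent, for every bimonoid $A$ in $\cM$.
\begin{itemize}
\item[(i)] $\varsigma_Q$ is invertible for every $A$-comodule $Q$.
\item[(ii)] $(-)\bullet A:\cM_J\to\cM^A_A$ is an equivalence.
\end{itemize}
\end{theorem}

\section{Applications and examples}\label{sec:examples}

\subsection{The slice category over a monoid}

Let $(\cN,\otimes,I)$ be a monoidal category with pullbacks and let $J$ be a
monoid in it. The slice category $\cM=\cN/J$ is monoidal via $\otimes$ and the
multiplication of $J$. It has finite limits. So its idempotents split, and it
is duoidal with the cartesian product $\bullet=\times_J$. Its bimonoids are the
monoid morphisms $A\to J$. The canonical functor is
$(-)\otimes J:\cN/I\to\cN_J/J$, and $\cM^A_A=\cN_A/A$.

\begin{corollary}\label{cor:slice}
Assume that $(-)\otimes J:\cN\to\cN_J$ is comonadic. For a monoid morphism
$A\to J$, the following assertions are equivalent.
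\begin{itemize}
\item[(i)] The Galois morphism $(Q\times_JI)\otimes A\to Q\times_JA$ is
invertible for every $A$-module morphism $Q\to J$.
\item[(ii)] $(-)\otimes A:\cN/I\to\cN_A/A$ is an equivalence.
\end{itemize}
\end{corollary}

\begin{proof}
The forgetful functor of a slice category creates and preserves equalizers, and
it reflects isomorphisms. So the canonical functor is comonadic by (B1), and
case (b) of Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:monads}
Let $\cN$ be the category of finitary endofunctors of $\set$, with
$M\otimes M'=M'M$, and let $J=\mathbb Z[-]$ be the free abelian group monad.
The free abelian group functor reflects isomorphisms and preserves equalizers
of coreflexive pairs, so it is comonadic. The functor $\cN\to\cN_J$ is given by
postcomposition with it, hence Corollary \ref{cor:slice} applies. For instance,
condition (i) holds for the monad $\Gamma\times(-)$ of any group $\Gamma$,
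mapped to $J$ through the identity monad.

Here $H$ is not Maschke. Let $Z(S)=S\times S$, regarded as an object of $\cN/I$
via the first projection. Then $GHZ(S)$ consists of those elements of
$\mathbb Z[S\times S]$ whose image in $\mathbb Z[S]$ lies in $S$. Suppose that
$r$ is a retraction of $\nu_Z$. Take $S=\{a,b,c\}$ and $w=(a,b)+(a,c)-(a,a)$.
The transposition of $b$ and $c$ fixes $w$, so $r(w)=(a,a)$. The map which
sends $c$ to $a$ and fixes $a$ and $b$ takes $w$ to $(a,b)$. Hence
$r(a,b)=(a,a)$, a contradiction.
\end{example}

\subsection{The duoidal category of an adjunction}

Fix a field $k$. By a \emph{linear category} we mean a $k$-linear category with
finite direct sums and split idempotents. It is \emph{Hom-finite} if its
morphism spaces are finite dimensional. We write $[\cX,\cC]$ for the category
of $k$-linear functors $\cX\to\cC$, and $[\cX,F]$ for postcomposition with $F$.

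\begin{theorem}\label{thm:realize}
Let $L:\cC\to\cX$ be a linear functor between linear categories, with right
adjoint $R$. Assume that $\cX$ is essentially small and has cokernels. Let
$\cE$ be a replete full reflective subcategory of $\cX$, with reflector
$P:\cX\to\cE$. Then there is a duoidal category $\cM$ with split idempotents,
and a bimonoid $A$ in it, with the following properties.
\begin{itemize}
\item[(1)] The canonical functor of $\cM$ is equivalent to $[\cX,PL]$.
\item[(2)] $(-)\circ A$ is a right Hopf monad. In particular, $\beta$ is
invertible.
\item[(3)] $K:\cM^I\to\cM^A_A$ is equivalent to $[\cX,K_L]$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The monoidal category $(\cM,\bullet,J)$.}
Let $\cY$ be the collage of $L$. It contains $\cC$ and $\cX$ as disjoint full
subcategories and has no other objects. For $c$ in $\cC$ and $x$ in $\cX$,
$$
\cY(c,x)=\cX(Lc,x)\cong\cC(c,Rx),\qquad\cY(x,c)=\emptyset.
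$$
Consider pairs $(F,\pi)$ of an endofunctor $F$ of $\cY$ and a natural
transformation $\pi:F\to1$, both of which restrict to identities on $\cC$. The
objects of $\cM$ are of three types.
\begin{itemize}
\item Type $0$: pairs $(F,\pi)$ such that $F$ restricts to a linear functor
$\cX\to\cC$.
\item Type $1$: pairs $(F,\pi)$ such that $F$ restricts to a linear functor
$\cX\to\cX$.
\item Type $2$: triples $(F,\pi,u)$, where $(F,\pi)$ is of type $1$,
$u:1\to F$ is a natural section of $\pi$, and $\ker\pi_x$ lies in $\cE$ for all
$x$ in $\cX$.
\end{itemize}
There are no morphisms from type $i$ to type $j$ if $i>j$. If $i\le j$, the
morphisms are the natural transformations which commute with $\pi$, and also
with $u$ if $i=j=2$. Let $\cM_i$ be the full subcategory of objects of type
$i$, and $\cM_{\ge1}$ that of objects of types $1$ and $2$.

Put $F\bullet F'=F'F$, equipped with the horizontal composite of $\pi$ and
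$\pi'$, and let its type be the smaller one of the two types. If both are $2$,
equip it also with the horizontal composite of $u$ and $u'$. This is an object
of type $2$, since the kernel at $x$ is $\ker\pi_x\oplus\ker\pi'_{Fx}$ and
$\cE$ is closed under finite direct sums. On morphisms, $\bullet$ is horizontal
composition. In this way $\cM$ is a strict monoidal category. Its unit $J$ is
the identity functor, taken with type $2$.

\emph{The subcategories $\cM_i$.}
Let $r_x:Rx\to x$ be the morphism of $\cY$ given by $\epsilon^L_x$. Every
morphism $c\to x$ factorizes uniquely through $r_x$. So $F$ amounts to its
restriction to $\cX$, together with the natural transformation $s$ with
components $Fr_x:Rx\to Fx$. Hence $\cM_0$, $\cM_1$ and $\cM_2$ are the
categories of diagrams of linear functors on $\cX$ of the respective forms
$$
R\xrightarrow{\,s\,}F\xrightarrow{\,\pi\,}R,\qquad
LR\xrightarrow{\,s\,}F\xrightarrow{\,\pi\,}1,\qquad
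1\xrightarrow{\,u\,}F\xrightarrow{\,\pi\,}1.
$$
Their composites are the identity, $\epsilon^L$ and the identity, respectively,
and in the last case $\ker\pi$ takes values in $\cE$. An object of type $2$ has
$s=u.\epsilon^L$. It follows that idempotents split in each $\cM_i$, and thus
in $\cM$. Moreover, there are equivalences
\begin{equation}\label{eq:split}
[\cX,\cC]\simeq\cM_0,\quad F^+\mapsto R\oplus F^+,\qquad\quad
[\cX,\cE]\simeq\cM_2,\quad F^+\mapsto1\oplus F^+.
\end{equation}

\emph{Coproducts.}
Postcomposition with $L$ is a functor $\cM_0\to\cM_1$. It has a right adjoint,
given by postcomposition with $R$. Next, a morphism from an object $F$ of type
$1$ to an object $1\oplus F^+$ of type $2$ has first component $\pi$. Its
second component is any transformation $F\to F^+$ which annihilates $s$. So the
functor $\cM_2\to\cM_1$ forgetting $u$ has the left adjoint
$F\mapsto1\oplus P\operatorname{coker}s$. Thus we have left adjoint functors
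\begin{equation}\label{eq:chain}
\cM_0\to\cM_1\to\cM_2.
\end{equation}
By construction, a morphism in $\cM$ from an object of type $i$ to an object of
type $j\ge i$ is the same as a morphism in $\cM_j$ from its image under
\eqref{eq:chain}.

Each $\cM_i$ has finite coproducts: by \eqref{eq:split} for $i=0,2$, and given
by pushouts under $LR$ for $i=1$. The functors \eqref{eq:chain} preserve them.
Therefore $\cM$ has finite coproducts. The initial object $I$ is the initial
object $R$ of $\cM_0$. The coproduct of two objects is formed in $\cM_j$, where
$j$ is the larger type, after transporting both objects there. We regard $\cM$
as a duoidal category with $\circ$ the coproduct.

\emph{The bimonoid $A$.}
Since $\circ$ is cocartesian, every object $B$ is a monoid in a unique way, its
modules are the objects under $B$, and every comonoid is a bimonoid. Let $A$ be
the initial object $LR$ of $\cM_1$. It is initial in the monoidal subcategory
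$\cM_{\ge1}$, so it has a unique comonoid structure. We have
$\cM_A=\cM_{\ge1}$. Similarly, since $J$ is initial in $\cM_2$, we have
$\cM_J=\cM_2$.

Any object $F\bullet I$ has type $0$, so every $I$-comodule has type $0$. For
$F$ of type $0$, the counit $F\bullet I\to F$ is the identity. Thus
$\cM^I=\cM_0$.

(1) The functor $H$ is the composite \eqref{eq:chain}. It takes $R\oplus F^+$
to $1\oplus PLF^+$, so the claim follows from \eqref{eq:split}.

(2) The injection $j_M:M\to M\circ A$ is the reflection of $M$ into
$\cM_{\ge1}$. It is invertible if $M$ has type $1$ or $2$. If $M$ has type $0$,
then its components on $\cX$ are the morphisms $Mx\to LMx$ of $\cY$ given by
the identity of $LMx$. For $Q$ in $\cM_{\ge1}$, the functor $Q\bullet(-)$ is
precomposition with $Q$. So $Q\bullet j_M$ is again a reflection into
$\cM_{\ge1}$. The definition of $\beta_{Q,M}$ gives
$\beta_{Q,M}.j_{Q\bullet M}=Q\bullet j_M$. Thus $\beta_{Q,M}$ compares two
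reflections of $Q\bullet M$, and it is invertible.

(3) By (2), $K$ is the comparison functor of the adjunction between $\cM_0$ and
$\cM_{\ge1}$, which is given by postcomposition with $L$ and $R$. The induced
comonad takes values in $\cM_1$, so every comodule $F$ has type $1$. A coaction
on $F$ is a coassociative and counital transformation $\rho:F\to LRF$ which
commutes with $\pi$ and $s$. The first of these two conditions follows from
counitality. The second one reads $\rho.s=LRs.L\eta^LR$.

So a Hopf module is a linear functor $F:\cX\to\cX^{LR}$, together with a
morphism $s:K_LR\to F$ in $[\cX,\cX^{LR}]$ and a transformation $\pi:F\to1$ of
the underlying functors, such that $\pi.s=\epsilon^L$. As $K_LR$ is cofree,
giving $\pi$ is equivalent to giving a retraction of $s$ in $[\cX,\cX^{LR}]$.
Since $\cX^{LR}$ is a linear category, $F^+\mapsto K_LR\oplus F^+$ is an
equivalence $[\cX,\cX^{LR}]\simeq\cM^A_A$. Finally,
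$K(R\oplus F^+)\cong K_LR\oplus K_LF^+$, naturally in $F^+$.
\end{proof}

\subsection{Sharpness of the assumptions}

Let $\vect$ be the category of finite dimensional vector spaces over $k$.

\begin{theorem}\label{thm:sharp}
Let $H_0:\cC\to\cE$ be a linear left adjoint functor between linear categories.
Assume that $\cC$ is Hom-finite, and that $\cE$ is essentially small and has
cokernels. Then $H_0\times[\cE,H_0]$ is equivalent to the canonical functor of
a duoidal category $\cM$ with split idempotents. If $H_0$ fails to be comonadic
or fails to be Maschke, then $\cM$ can be chosen to contain a bimonoid $A$ such
that $(-)\circ A$ is a right Hopf monad but $K$ is not an equivalence.
\end{theorem}

\begin{proof}
Let $G_0$ be the right adjoint of $H_0$, with unit $\nu$. For an object $W$ of
$\cC$, the functor $\Phi=\cC(-,W)^*:\cC\to\vect$ has the right adjoint
$v\mapsto v\otimes W$. So
$$
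L=(H_0,\Phi):\cC\to\cX:=\cE\times\vect
$$
has the right adjoint $(e,v)\mapsto G_0e\oplus(v\otimes W)$. Regard $\cE$ as
the reflective subcategory of pairs $(e,0)$. Then $PL=H_0$. For any linear
category $\mathcal B$, there is an equivalence
$[\cX,\mathcal B]\simeq\mathcal B\times[\cE,\mathcal B]$, natural in
$\mathcal B$. Thus Theorem \ref{thm:realize} yields $\cM$ and $A$ such that
$(-)\circ A$ is a right Hopf monad and
$$
H\simeq H_0\times[\cE,H_0],\qquad K\simeq K_L\times[\cE,K_L].
$$
It remains to choose $W$ so that $L$ is not comonadic.

If $H_0$ is not comonadic, take $W=0$. Then $L=(H_0,0)$ is not comonadic, by
(B1). If $H_0$ is comonadic but not Maschke, take $W$ such that $\nu_W$ has no
retraction. Then $\cC(\nu_W,W)$ is not surjective, so $\Phi\nu_W$ is not a
monomorphism. The category $\cC$ has pushouts, being comonadic over $\cE$. By
Lemma \ref{lem:test} with $\cS=\vect$, the functor $L$ is not comonadic.
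\end{proof}

For $\cE=\vect$ we have $[\cE,H_0]\simeq H_0$, and we obtain a complete answer.

\begin{corollary}\label{cor:dichotomy}
Let $\cC$ be a Hom-finite linear category and let $H_0:\cC\to\vect$ be a linear
left adjoint functor. The following assertions are equivalent.
\begin{itemize}
\item[(i)] In every duoidal category with split idempotents whose canonical
functor is equivalent to $H_0\times H_0$, the functor $K$ is an equivalence for
all bimonoids with an invertible Galois morphism.
\item[(ii)] $H_0$ is comonadic and Maschke.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)\Rightarrow(ii)$ is Theorem \ref{thm:sharp}.

$(ii)\Rightarrow(i)$. Any functor equivalent to $H_0\times H_0$ is comonadic
and Maschke, so case (a) of Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:algebras}
Let $\Gamma$ be a finite dimensional $k$-algebra, and let $H_0$ be the
forgetful functor from finite dimensional $\Gamma$-modules to $\vect$. Its
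right adjoint is $\mathsf{Hom}_k(\Gamma,-)$. It is exact and reflects
isomorphisms, so it is comonadic. By Theorem \ref{thm:sharp}, $H_0\times H_0$
does occur as a canonical functor. The unit $\nu_W$ embeds $W$ in an injective
module. Hence $H_0$ is Maschke if and only if $\Gamma$ is semisimple, and this
is the exact condition for assertion (i) of Corollary \ref{cor:dichotomy} to
hold.

For $\Gamma=k[t]/(t^2)$ and $W=k$, we obtain a duoidal category with split
idempotents and a comonadic canonical functor in which the Fundamental Theorem
of Hopf Modules fails for a Galois bimonoid. So the alternative ``(a) or (b)''
cannot be omitted from Theorem \ref{thm:main}, even if $\circ$ is cocartesian.

Now let $\Gamma$ be an inseparable finite field extension of $k$, the standard
source of non-separable Maschke functors \cite{CM}. Then Theorem \ref{thm:main}
applies, but $H_0\times H_0$ is not separable. Indeed, a natural retraction of
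$\nu$, evaluated at $\Gamma^*$, would be dual to a bimodule section of the
multiplication $\Gamma\otimes\Gamma\to\Gamma$. Thus case (a) is strictly more
general than the theorem of \cite{MW}.
\end{example}

\begin{remark}
Theorem \ref{thm:hereditary} and Corollary \ref{cor:dichotomy} are the senses
in which the assumption ``comonadic and Maschke'' is optimal. We do not claim
that every single functor violating it is the canonical functor of a
counterexample: for a general codomain $\cE$, Theorem \ref{thm:sharp} needs the
additional factor $[\cE,H_0]$.
\end{remark}

\end{document}
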